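\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[First and second direct images]{On the first and the second direct images of the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $Y$ be a Noetherian scheme which satisfies $S_3$ and is pseudo-rational in codimension two.
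We prove that $R^1\varphi_*\oo_X$ is torsion-free for every proper morphism $\varphi:X\to Y$ from a normal scheme such that $\varphi_*\oo_X=\oo_Y$ and the index of the generic fiber is invertible on $Y$.
The birational case is the vanishing theorem of Ishii and Yoshida without the quasi-unmixedness assumption.
The analogue for the second direct image is false: in every positive characteristic we construct a pseudo-rational threefold with a resolution such that $R^2\varphi_*\oo_X\neq0$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
For a projective birational morphism $\varphi:X\to Y$ of regular schemes, one has
$$R^i\varphi_*\oo_X=0\quad (i>0)$$
by Hironaka \cite{hir} for varieties in characteristic $0$, and by Chatzistamatiou and R\"ulling \cite{cr11,cr15} for excellent schemes.
We study how much of this remains true for singular schemes.

First we recall a substitute for rational singularities which needs no resolution.
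Let $(R,\m)$ be a Noetherian local ring and $W$ a proper $R$-scheme.
We write $H^i_\m(W,-)$ for the cohomology with support in the closed fiber, and
$$\delta^i_W:H^i_\m(R)\to H^i_\m(W,\oo_W)$$
for the canonical map.

\begin{defn}[{\cite[\S2]{lt}}]
A Noetherian local ring $R$ of dimension $d$ is {\it pseudo-rational} if it is normal, Cohen--Macaulay (CM) and analytically unramified, and $\delta^d_W$ is injective for every proper birational $W\to\spec R$ with $W$ normal.
A scheme is {\it pseudo-rational in codimension $c$} if its local rings of dimension at most $c$ are pseudo-rational.
\end{defn}

Ishii and Yoshida \cite[Theorem 1.3]{iy} proved that $R^1\varphi_*\oo_X=0$ if $\varphi$ is proper birational, $X$ is normal, and $Y$ is locally quasi-unmixed, $S_3$ and pseudo-rational in codimension two.
Lodh \cite{lodh} had obtained such a vanishing for quasi-excellent $Y$.
These results suggest the following questions.

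\vskip.3truecm
\noindent{\bf Question.}
\begin{enumerate}
\item[(1)] Does the theorem hold with no condition on the completions of the local rings of $Y$? What does it become if $\varphi$ is not birational?
\item[(2)] Let $r\geq2$, and assume that $Y$ is $S_{r+2}$ and pseudo-rational in codimension $r+1$. Does $R^i\varphi_*\oo_X=0$ hold for $1\leq i\leq r$, at least when $\varphi$ is a resolution of singularities?
\end{enumerate}
\vskip.3truecm

We answer both. The {\it index} of a variety over a field is the greatest common divisor of the degrees of its closed points.

\begin{thm}\label{main}
Let $Y$ be an integral Noetherian scheme which satisfies $S_3$ and is pseudo-rational in codimension two.
Let $\varphi:X\to Y$ be a proper morphism with $X$ normal and $\varphi_*\oo_X=\oo_Y$.
If the index of the generic fiber is invertible on $Y$, then $R^1\varphi_*\oo_X$ is torsion-free.
\end{thm}

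The condition on the index holds if $Y$ is a $\QQ$-scheme, or if $\varphi$ has a rational section. In particular we obtain:

\begin{cor}\label{bir}
Let $Y$ be any Noetherian scheme which satisfies $S_3$ and is pseudo-rational in codimension two.
Then $R^1\varphi_*\oo_X=0$ for every proper birational morphism $\varphi:X\to Y$ with $X$ normal.
\end{cor}

The wild fibers of elliptic surfaces \cite{bm} show that the condition on the index cannot be omitted.
The next theorem determines the excellent bases over which all torsion is detected in codimension one, and here $S_3$ turns out to be necessary.
An {\it alteration} is a proper, surjective and generically finite morphism of integral schemes.
Let us call a two-dimensional normal local ring $R$ {\it rational for alterations} if $\delta^2_W$ is injective for every alteration $W\to\spec R$.
Regular rings have this property, because $R\to R\Gamma(W,\oo_W)$ splits for them \cite{bh18}.
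For $F$-finite rings it is the same as $F$-rationality \cite{bst}.

\begin{thm}\label{purity}
For a normal integral Noetherian scheme $Y$, consider the following conditions.
\begin{enumerate}
\item[(a)] $Y$ satisfies $S_3$, and its two-dimensional local rings are rational for alterations.
\item[(b)] For every proper $\varphi:X\to Y$ with $X$ normal and $\varphi_*\oo_X=\oo_Y$, all associated points of $R^1\varphi_*\oo_X$ have codimension at most one.
\end{enumerate}
Then {\rm (a)} implies {\rm (b)}; in particular {\rm (b)} holds for regular $Y$. If $Y$ is excellent, the two conditions are equivalent.
\end{thm}

\begin{rem}
The proof in \cite{iy} goes through the depth of Rees algebras, and this is where quasi-unmixedness enters.
Ours adapts the usual proof of the negativity lemma.
Its main step, Lemma \ref{H1}, is well known for resolutions, in the dual form $R^{\dim Y-1}\varphi_*\omega_X=0$ (see \cite{bkr}).
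For smooth complex projective varieties, Theorem \ref{main} follows by duality from Koll\'ar's theorems \cite{kol}; see \cite{kk} for flat morphisms.
The case $\dim Y=1$ goes back to Raynaud's work on cohomological flatness \cite{ray}.
\end{rem}

For varieties in characteristic $0$, Question (2) has a positive answer by the Grauert--Riemenschneider theorem.
The vanishing of all higher direct images for pseudo-rational $X$ and $Y$ was asserted in \cite{kov}, as a consequence of a statement on CM models.
Ma's example \cite[Example 3.2]{iy} disproves the latter statement, but its source $X$ is singular.
In the positive direction, Baudin, Kawakami and R\"osler \cite{bkr} proved that CM threefolds of klt type have rational singularities.
We show that the answer to (2) is negative for every $r\geq2$, already in the smallest possible dimension.

\begin{ex}\label{R2}
Over every algebraically closed field of characteristic $p>0$, there are a three-dimensional affine variety $Y$, all of whose local rings are pseudo-rational, and a projective resolution $\varphi:X\to Y$ such that
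$$R^2\varphi_*\oo_X\neq0\quad\mbox{and}\quad R^1\varphi_*\omega_X\neq0.$$
\end{ex}

The two theorems and the corollary are proved in Section 2. Section 3 is devoted to the construction of the example.

\section{Torsion of $R^1$}

\noindent
Let $(R,\m)$ be a Noetherian local domain which is not a field.
Let $X$ be a normal integral proper $R$-scheme with $H^0(X,\oo_X)=R$, and let $E$ be its closed fiber.
The spectral sequence $H^i_\m(H^j(X,\oo_X))\Rightarrow H^{i+j}_\m(X,\oo_X)$ gives an exact sequence
\begin{equation}\label{five}
H^1_\m(R)\xrightarrow{\delta^1_X}H^1_\m(X,\oo_X)\to H^0_\m(H^1(X,\oo_X))\to H^2_\m(R)\xrightarrow{\delta^2_X}H^2_\m(X,\oo_X).
\end{equation}
So we have to understand $H^1_\m(X,\oo_X)$.
The sheaf $\mathcal K$ of rational functions is flasque and has no nonzero section supported in $E$. Hence
$$H^1_\m(X,\oo_X)=H^0_\m(X,\mathcal K/\oo_X).$$
An element $s$ of this group is given by rational functions $g_\alpha$ on the members of a finite open cover, such that $g_\alpha$ is regular outside $E$ and $g_\alpha-g_\beta$ is regular on the overlap.
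The fractional ideal $\mathcal J=\oo_X+\oo_Xg_\alpha$ depends only on $s$.

\begin{lem}\label{neg}
Assume $s\neq0$. Then there are a proper birational morphism $X'\to X$ with $X'$ integral, effective Cartier divisors $D,Z$ on $X'$, and coprime integers $a,b>0$ such that
$$\mathcal J\oo_{X'}=\oo_{X'}(D),\quad \m\oo_{X'}=\oo_{X'}(-Z),\quad \oo_D(D)\simeq\oo_D,\quad bD=aZ.$$
The morphism is an isomorphism outside $E$.
\end{lem}

\begin{proof}
Let $X'$ be the blow-up of $\m\mathcal J$, with closed fiber $E'$, and define $D,Z$ by the first two equalities.
Then $\supp D\subset\supp Z=E'$.
The sheaf $\oo_{X'}(D)/\oo_{X'}$ is generated by the global section which the $g_\alpha$ define, so $\oo_D(D)\simeq\oo_D$.
As $\oo_{X'}(-Z)$ is globally generated, we get
\begin{equation}\label{nef}
D\cdot C\geq0\geq Z\cdot C\quad\mbox{for every integral curve }C\subset E'.
\end{equation}
Since $X$ is normal, the direct image of $\oo_{X'}$ is $\oo_X$.
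It follows that $D\neq0$, and that $H^0(X',\oo_{X'})=R$. Thus $E'$ is geometrically connected by Zariski's theorem.
All this remains true on any higher integral birational model.

Cover $X'$ by finitely many affine open sets $\spec A_i$ on which $D$ and $Z$ have equations $d_i$ and $z_i$.
The integral closure $\overline{A_i}$ need not be finite over $A_i$, but it is a Krull domain by the Mori--Nagata theorem.
Only finitely many of its essential valuations $v$ have $v(z_i)>0$, and the others have $v(d_i)=0$.
Let $a/b$, in lowest terms, be the maximum of $v(d_i)/v(z_i)$ over all $i$ and these finitely many $v$.
It is positive, because some $d_i$ is not a unit.
Then $z_i^a/d_i^b\in\overline{A_i}$, and the rings $A_i[z_i^a/d_i^b]$ glue to a finite birational $X'$-scheme.
Replace $X'$ by this scheme.

Now $\Delta=aZ-bD$ is an effective Cartier divisor supported in $E'$.
The center of a valuation attaining the maximum lies in $E'\setminus\supp\Delta$.
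If $\Delta\neq0$, then by connectedness some component of $E'$ meets $\Delta$ without being contained in it.
This component contains a curve $C$ with $\Delta\cdot C>0$, which contradicts (\ref{nef}).
\end{proof}

\begin{lem}\label{H1}
Let $(R,\m)$ be a normal Noetherian local domain of dimension at least two.
Let $X\to\spec R$ be proper and surjective, with $X$ normal and integral. Then
$$H^1_\m(X,\oo_X)=0.$$
If moreover $H^0(X,\oo_X)=R$, then $H^0_\m(H^1(X,\oo_X))\simeq\ker\delta^2_X$.
\end{lem}

\begin{proof}
By going-down, every maximal ideal of the finite $R$-algebra $H^0(X,\oo_X)$ has height $\dim R$.
Localizing at these ideals, we may assume $H^0(X,\oo_X)=R$.

Suppose there is $s\neq0$ in $H^1_\m(X,\oo_X)$, and take $X'$ as in Lemma \ref{neg}.
By (\ref{nef}) and $bD=aZ$, we have $Z\cdot C=0$ for all curves $C\subset E'$.
So the morphism from $X'$ to the blow-up of $\m$ maps $E'$ to a finite set.
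But this morphism is proper and dominant, hence surjective.
The image of $E'$ is therefore $\proj\bigoplus_n\m^n/\m^{n+1}$, of dimension $\dim R-1>0$, a contradiction.
The last assertion follows from (\ref{five}).
\end{proof}

In dimension one, Lemma \ref{neg} gives a short proof of the criterion of Raynaud's type that we need.

\begin{lem}\label{dvr}
Let $R$ be a discrete valuation ring and $X$ a normal integral proper $R$-scheme with $H^0(X,\oo_X)=R$.
If the generic fiber has a closed point whose degree $d$ is invertible in $R$, then $H^1(X,\oo_X)$ is torsion-free.
\end{lem}

\begin{proof}
Let $t$ be a uniformizer and $k$ the residue field.
By (\ref{five}), we must show that every $s\neq0$ in $H^1_\m(X,\oo_X)$ comes from $H^1_\m(R)=R[1/t]/R$.
Take $X',D,Z,a,b$ as in Lemma \ref{neg}.
As $\supp D=E'$, the function $g_\alpha$ generates $\oo_{X'}(D)$ near $E'$.
Hence $u_\alpha=t^ag_\alpha^b$ is a unit near $E'$, and $g_\alpha/g_\beta=1$ on $E'_{\rm red}$.
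So the $u_\alpha$ define a nonzero element $c$ of the field $k'=H^0(E'_{\rm red},\oo)$.
This field is purely inseparable over $k$, because $E'$ is geometrically connected.

The closure $W\subset X'$ of the given point is finite and flat of degree $d$ over $R$.
The residue fields of its closed points contain $k'$, so $[k':k]$ divides $d$, and $k'=k$.
Also $b\deg(D|_W)=ad$, so $b$ divides $d$ and is invertible in $R$.

Lift $c$ to a unit of $R$.
On the formal completion of $X'$ along $E'$, the function $u_\alpha/c$ has a unique $b$-th root $v_\alpha$ which is $1$ on $E'_{\rm red}$.
By uniqueness, $v_\alpha/v_\beta=g_\alpha/g_\beta$.
So the functions $t^ag_\alpha/v_\alpha$ glue, and the theorem on formal functions gives $r\in\widehat R$ with $r^b=ct^{a(b-1)}$.
Thus $b$ divides $a(b-1)$, which means $b=1$.

We have shown that for every $s\neq0$ there is an integer $a>0$ with $v(g_\alpha)=-a\,v(t)$, where $v$ is the valuation of any component of $E$.
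Since $t^ag_\alpha-c$ vanishes on $E'_{\rm red}$, the element $s-ct^{-a}$ either is zero or has a smaller $a$.
Induction on $a$ finishes the proof.
\end{proof}

\noindent[{\it Proof of Theorem \ref{main} and Corollary \ref{bir}}]

\noindent
Let $y\in Y$ be a non-generic point. Replace $Y$ by $\spec R$, where $R=\oo_{Y,y}$ is normal.
We have to prove $H^0_\m(H^1(X,\oo_X))=0$.
The generic fiber has a closed point whose degree $d$ is invertible in $R$. Let $W\subset X$ be its closure.

If $\dim R=1$, apply Lemma \ref{dvr}.
Otherwise it suffices, by Lemma \ref{H1}, to see that $\delta^2_X$ is injective.
If $\dim R\geq3$, then $H^2_\m(R)=0$ by $S_3$.

Let $\dim R=2$.
By flattening \cite{rg}, there is a blow-up $Y_1\to\spec R$ over which the strict transform $W_1$ of $W$ is finite and flat of degree $d$.
We may take $Y_1$ normal, since $R$ is analytically unramified and so the normalization is finite by Rees's theorem.
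Then $\delta^2_{Y_1}$ is injective.
The trace divided by $d$ splits $\oo_{Y_1}\to\oo_{W_1}$, so $\delta^2_{W_1}$ is injective.
This map factors through $\delta^2_X$, and the theorem follows.

In the corollary, $Y$ is normal by Serre's criterion.
So we may assume that it is integral, and then $\varphi_*\oo_X=\oo_Y$.
The index is $1$ and $R^1\varphi_*\oo_X$ is a torsion sheaf, hence zero. \qed

\begin{rem}
Corollary \ref{bir} does cover schemes which are not quasi-unmixed.
By Heitmann \cite{heit}, a complete local ring of depth at least two containing $\QQ$ is the completion of a local domain $R$ with regular punctured spectrum.
For $\mathbb C[[x_1,\dots,x_5]]/(x_1x_2,x_1x_3)$, which has depth three and is not equidimensional, such an $R$ is $S_3$ and regular in codimension two.

Lemma \ref{H1} also gives an exact criterion. For a proper birational morphism of normal Noetherian schemes, $R^1\varphi_*\oo_X=0$ if and only if $\delta^2_X$ is injective at every point of $Y$ of depth two.
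\end{rem}

\noindent[{\it Proof of Theorem \ref{purity}}]

\noindent
Let $R=\oo_{Y,y}$ have dimension at least two.
For $X$ as in (b), the closure of a closed point of the generic fiber is an alteration of $Y$.
So (a) makes $\delta^2_X$ injective at $y$, and Lemma \ref{H1} gives (b).

Conversely, assume (b) with $Y$ excellent.
We claim that $\delta^2_W$ is injective for every alteration $W\to\spec R$.
We are free to replace $W$ by a higher alteration.
By flattening, we may thus assume that $W$ is the normalization of a projective birational $R$-scheme $Y_1$ in a finite extension $L$ of $K=\operatorname{Frac}R$.

{\it Case 1: $L/K$ is separable.}
We may assume that it is Galois, with group $G$.
There is a smooth projective curve $C$ over $R$ with geometrically connected fibers and a free $G$-action.
This is the Godeaux--Serre construction \cite{serre}, which we recall.
Choose a prime $p$ such that $R$ is a $\ZZ_{(p)}$-algebra, and put $\PP=\PP(\ZZ_{(p)}[G]^{\oplus3})$.
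The non-free locus has codimension at least two in the closed fiber.
By Bertini's theorem over finite fields \cite{poon}, suitable hypersurfaces cut the closed fiber of $\PP/G$ in a smooth curve which avoids the image of that locus.
Lift their equations. The inverse image in $\PP$ is a smooth complete intersection curve, and $C$ is its base change to $R$.

Put $X'=W\times_RC$ and $X=X'/G$.
These are normal, integral and projective over $R$, the map $X'\to X$ is an \'etale $G$-cover, and $H^0(X,\oo_X)=R$.
By Lemma \ref{H1}, $H^j_\m(X',\oo_{X'})=0$ for $j\leq1$.
So the Hochschild--Serre spectral sequence gives $H^2_\m(X,\oo_X)=H^2_\m(X',\oo_{X'})^G$. Therefore
$$\ker\delta^2_W\subset\ker\delta^2_{X'}=\ker\delta^2_X\simeq H^0_\m(H^1(X,\oo_X)).$$
The last module is zero by (b), applied to the normalization of the closure of $X$ in a projective space over $Y$.

{\it Case 2: $K$ has characteristic $p>0$ and $L$ is arbitrary.}
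We first show, by the method of Singh \cite{singh}, that the Frobenius map $\mathrm{Fr}$ is injective on $H^2_\m(R)$.
Let $\mathrm{Fr}(\eta)=0$, and choose $0\neq c\in R$ with $c\eta=0$.
Represent $\eta$ by a \v Cech cocycle $(\eta_{ij})$ on the punctured spectrum.
Then $\eta_{ij}^p+c\eta_{ij}=\alpha_i-\alpha_j$ for a cochain $(\alpha_i)$.
Adjoin roots $\beta_i$ of the separable equations $\beta_i^p+c\beta_i=\alpha_i$, and let $R'$ be the normalization of $R$ in the resulting field.
The elements $\gamma_{ij}=\eta_{ij}-\beta_i+\beta_j$ satisfy $\gamma_{ij}^p+c\gamma_{ij}=0$, so they lie in $R'$.
Hence $\gamma_{ij}=\gamma_{i1}-\gamma_{j1}$ is a coboundary.
Thus $\eta$ dies in $H^2_\m(R')$, and $\eta=0$ by Case 1.

Let $W_s$ be the normalization of $Y_1$ in the separable closure of $K$ in $L$.
The $p^e$-th power maps $\oo_W$ into $\oo_{W_s}$ for some $e$.
So $\delta^2_W(\eta)=0$ implies $\delta^2_{W_s}(\mathrm{Fr}^e\eta)=0$, and therefore $\eta=0$. This proves the claim.

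If $\dim R=2$, the claim says that $R$ is rational for alterations.
If $\dim R\geq3$, every element of $H^2_\m(R)$ is killed by an alteration.
Indeed, in residue characteristic $0$, a resolution $W$ has $H^i_\m(W,\oo_W)=0$ for $i<\dim R$ by \cite{mur}.
In positive residue characteristic, the absolute integral closure satisfies $H^i_\m(R^+)=0$ for $i<\dim R$ by \cite{hh92} and \cite[Theorem 5.1]{bh20}.
So the claim gives $H^2_\m(R)=0$, that is, $\depth R\geq3$. \qed

\section{Non-vanishing of $R^2$}

\noindent
From now on, $k$ is algebraically closed of characteristic $p>0$, and $\Gamma=\ZZ/p$.
We use two consequences of duality.
First, a normal CM variety $Y$ with a resolution $\varphi:X\to Y$ is pseudo-rational at exactly those points where $\varphi_*\omega_X=\omega_Y$ \cite[\S\S2, 4]{lt}.
Second, let $W$ be an $n$-dimensional CM variety proper over an affine variety, let $o$ be a closed point of the base, and write $H^i_o$ for cohomology with support in the fiber over $o$.
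Then for invertible $\mathcal L$, the module $H^i_o(W,\mathcal L)$ is the Matlis dual of $H^{n-i}(W,\omega_W\otimes\mathcal L^{-1})_o$.

The plan is as follows.
We find a surface $B$ in a smooth threefold $S$, with an elliptic singular point $P$, such that $\omega_S(B)$ has no higher cohomology and yet has a base point at $P$.
From $(S,B)$ we make a threefold $Y'$ whose only non-pseudo-rational point is a base point of $\omega_{Y'}$.
Our $Y$ is a contraction of $Y'$.

We begin with a wild quotient singularity of the kind studied by Lorenzini \cite{lor}.
Let $\Gamma$ act on $Z=\PP^1\times\PP^1$ by $(\theta_1,\theta_2)\mapsto(\theta_1+1,\theta_2+1)$.
The action is free outside $\infty=(\infty,\infty)$.
Let $T=Z/\Gamma$, let $o\in T$ be the image of $\infty$, and put $A=\oo_{T,o}$.
The \'etale $\Gamma$-cover of the punctured spectrum $U$ of $A$ defines, through $\ZZ/p\subset\oo_U$, a class
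$$\eta\in H^1(U,\oo_U)=H^2_\m(A).$$

\begin{lem}\label{quot}
The singularity $(T,o)$ is rational, and the kernel of $H^2_\m(A)\to H^2_\m(\oo_{Z,\infty})$ is $k\eta$.
\end{lem}

\begin{proof}
A section of $\omega_T$ pulls back to a regular $2$-form on $Z$, so it is zero. Hence $H^2(T,\oo_T)=0$.
As $k(T)=k(\theta_1-\theta_2,\theta_1^p-\theta_1)$, a resolution of $T$ has $H^1(\oo)=0$.
The Leray spectral sequence gives the first assertion.

By the Hochschild--Serre sequence over $U$, the kernel is $H^1(\Gamma,\oo_{Z,\infty})$.
Since $R\Gamma(Z,\oo_Z)=k$, the spectral sequence $H^i(T,\mathcal H^j(\Gamma,\oo_Z))$ converges to $H^{i+j}(\Gamma,k)$. It yields an exact sequence
$$H^1(\Gamma,k)\to H^1(\Gamma,\oo_{Z,\infty})\to H^2(T,\oo_T)=0.$$
The first group is spanned by the inclusion $\Gamma\subset k$, whose image is $\pm\eta$.
\end{proof}

Next, take an ordinary elliptic curve $C$ with Weierstrass equation $w(x,y)=0$ and origin $O$, and a connected \'etale $\Gamma$-cover $C'\to C$.
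The class of the cover is nonzero in $H^1(C,\oo_C)$, and it dies in $H^1(C,\oo_C(O))=0$.
So there is $\zeta\in k(C')$, on which $\Gamma$ acts by $\zeta\mapsto\zeta+1$, whose poles are simple and lie over $O$.
The function $\psi=\zeta^p-\zeta$ on $C$ has pole divisor exactly $pO$.
Write it as $\psi=a(x)y+b(x)$.
Give $x,y,z$ the weights $2,3,1$, and define weighted homogeneous polynomials
$$f_0=z^6w(x/z^2,y/z^3),\qquad \phi=z^p\psi(x/z^2,y/z^3).$$
The cone $B_0=\{f_0=0\}\subset\Aff^3$ is smooth outside its vertex $P$, which is a simple elliptic singularity with exceptional curve $C$.
Its closure $\overline{B}_0\subset\PP(1,1,2,3)$ is also smooth outside $P$.
The only common zero of $z$ and $\phi$ on $B_0$ is $P$.
So $(z,\phi):B_0\to\Aff^2$ extends to a finite morphism $\overline B_0\to\PP(1,1,p)$, and $P$ is the only point over the origin $0\in\Aff^2$.
The polynomial $\phi$ has degree one in $y$ if $p$ is odd, and degree one in $x$ if $p=2$. Hence
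\begin{equation}\label{ruled}
k(x,y,z)\mbox{ is a rational function field in one variable over }k(z,\phi).
\end{equation}

Let $\tau^p-z^{p-1}\tau=\phi$.
Then $k[z,\phi]$ is the invariant ring of $k[z,\tau]$ under $\tau\mapsto\tau+z$.
Fix distinct $c_1,c_2\in k^*$.
The functions $\theta_i=(\tau+c_i)/z$ define an equivariant birational map $\spec k[z,\tau]\dashrightarrow Z$, which is defined at the origin and sends it to $\infty$.
We obtain a birational map $\PP(1,1,p)\dashrightarrow T$, defined at $0$, with $0\mapsto o$.
Let $T_1$ be the normalization of its graph. We regard $0$ also as a point of $T_1$.
On $B_0$ the equation of $\tau$ reads $(\tau/z)^p-\tau/z=\psi$. Therefore
\begin{equation}\label{same}
Z\to T\mbox{ and }C'\to C\mbox{ induce the same $\Gamma$-cover of }\spec k(B_0).
\end{equation}

The rational maps from $\PP^3\supset\Aff^3$ to $T_1$ and to $\PP(1,1,2,3)$ are defined at $P$.
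We apply principalization of ideals and embedded resolution of surfaces in smooth threefolds, which hold in every characteristic \cite[Theorems 1.2, 1.3]{cut}, postponing the blow-ups over $P$.
This gives a smooth projective threefold $S$, containing a neighborhood of $P\in\Aff^3$, on which both maps are morphisms and the strict transform $B$ of $B_0$ is smooth outside $P$.
It also gives a projective birational morphism $\nu:\wt S\to S$, an isomorphism outside $P$, such that $\wt S$ and the strict transform $\wt B$ are smooth.

We have $R\nu_*\omega_{\wt S}=\omega_S$. As $P$ is simple elliptic, we also have $R\nu_*\omega_{\wt B}=\m_P\omega_B$.
The adjunction sequence then gives
\begin{equation}\label{adj}
R\nu_*\omega_{\wt S}(\wt B)=\m_P\,\omega_S(B).
\end{equation}
Replace $T$ by a small affine neighborhood of $o$, and the schemes over $T$ by their restrictions.
Denote the morphism $S\to T_1$ by $\rho$.

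\begin{lem}\label{pair}
The following hold.
\begin{enumerate}
\item[(i)] $R\rho_*\oo_S=\oo_{T_1}$ and $R\Gamma(S,\oo_S)=R\Gamma(\wt S,\oo_{\wt S})=\oo(T)$.
\item[(ii)] $B\cap\rho^{-1}(0)=\{P\}$, and $R^i\rho_*\oo_B=R^i\rho_*\omega_B=0$ for $i>0$.
\item[(iii)] $H^i(S,\omega_S(B))=0$ for $i>0$.
\item[(iv)] Every global section of $\omega_S(B)$ vanishes at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $T$ has rational singularities, so has $T_1$ \cite[Proposition 1.2]{lip}.
By (\ref{ruled}), $S$ and $\wt S$ are birational over $T_1$ to the product of $\PP^1$ and a resolution of $T_1$.
Smooth varieties which are properly birational over a base have isomorphic higher direct images of $\oo$ \cite[Theorem 1]{cr11}. This gives (i).

(ii) We argue before the restriction of $T$.
The morphism $B\to\overline B_0$ is a composite of blow-ups at smooth points.
This gives the first assertion.
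It also gives $R^1(q\rho)_*\F=0$ for $\F=\oo_B,\omega_B$, where $q:T_1\to\PP(1,1,p)$.
As $R^2q_*=0$, the Leray spectral sequence yields $q_*R^1\rho_*\F=0$.
The sheaf $R^1\rho_*\F$ has finite support, so it is zero. The higher ones vanish because the fibers of $B\to T_1$ have dimension at most one.

For (iii) and (iv), we claim that over $A$
$$\delta^2_B\mbox{ is injective, and }\delta^2_{\wt B}\mbox{ is not injective.}$$
Take an alteration of $\spec A$ dominating both $B_A$ and $\spec\oo_{Z,\infty}$.
The regular ring $\oo_{Z,\infty}$ is rational for alterations, so Lemma \ref{quot} shows $\ker\delta^2_B\subset k\eta$.

Let $B^\circ$ be the inverse image of $U$ in $B_A$, or equivalently in $\wt B_A$.
The element $\delta^2_B(\eta)$ is zero if and only if $\eta|_{B^\circ}\in H^1(B^\circ,\oo)$ extends to $B_A$, and likewise for $\wt B$.
The rational map from the smooth surface $\wt B$ to the elliptic curve $C$ is a morphism.
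The pull-back of $C'\to C$ defines a class $\xi\in H^1(\wt B_A,\oo)$.
By (\ref{same}) and the normality of $B^\circ$, this class extends $\eta|_{B^\circ}$.
Hence $\delta^2_{\wt B}(\eta)=0$.
By Lemma \ref{H1}, $\xi$ is the only extension to $\wt B_A$.
It is nonzero on the exceptional curve $C\subset\wt B$ over $P$, so it does not come from $B_A$.
Hence $\delta^2_B(\eta)\neq0$, and the claim is proved.

By (i), $H^j_o(S,\oo_S)=H^j_\m(A)$. By Lemma \ref{H1}, $H^j_o(B,\oo_B)=0$ for $j\leq1$. Therefore
$$H^j_o(S,\oo_S(-B))=0\ \ (j\leq1),\qquad H^2_o(S,\oo_S(-B))=\ker\delta^2_B=0.$$
Duality gives (iii) after shrinking $T$.
The same computation for $(\wt S,\wt B)$ gives $H^1(\wt S,\omega_{\wt S}(\wt B))_o\neq0$.
By (\ref{adj}), this means $H^1(S,\m_P\omega_S(B))\neq0$.
In view of (iii), the evaluation $H^0(S,\omega_S(B))\to\omega_S(B)\otimes k(P)$ is not surjective, which is (iv).
\end{proof}

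\vskip.3truecm
\noindent{\bf [Construction of Example \ref{R2}]}
Let $\N$ be the pull-back to $S$ of a sufficiently high power of an ample line bundle on $T_1$.
By (ii) and Serre vanishing,
\begin{equation}\label{serre}
H^i(B,\N^j|_B)=H^i(B,\omega_B\otimes\N^j)=0\qquad(i,j>0).
\end{equation}
Let $f\in H^0(S,\oo_S(B))$ be the equation of $B$.
The map $\rho_*\oo_S(B)\to\rho_*\oo_B(B)$ is surjective by (i).
We use this at $0$, over which $B$ is finite, and at the generic point of $T_1$, which is also that of the affine surface $T$.
We obtain sections
$$g\in H^0(S,\N(B)),\ \ g(P)\neq0,\qquad h\in H^0(S,\N^{-1}(B)),\ \ h|_B\neq0.$$
Write $\nu^*B=\wt B+F$, and accordingly $f=e\wt f$, where $e$ is the equation of $F$.
Fix $0\neq t\in\oo(T)$ with $t(o)=0$.
After multiplying $h$ by a power of $t$, we can write $h=e^2\wt h$ with $\wt h$ regular on $\wt S$.

Let $S_n\subset S$ be the subscheme defined by $\m_o^n$.
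Fix $n\geq3$ so large that:
\begin{enumerate}
\item[(A)] every section of $\omega_S(B)|_{S_n}$ vanishes at $P$;
\item[(B)] $n-2$ exceeds every coefficient of the divisor of $\wt h|_{\wt B}$.
\end{enumerate}
Condition (A) holds for large $n$ by (iv) and the theorem on formal functions, since the finite-dimensional spaces $H^0(S_n,\omega_S(B)|_{S_n})$ form a Mittag-Leffler system.

Let $\pi:V=\spec_S\bigoplus_{j\geq0}\N^j\to S$, and let $u$ be the tautological section of $\pi^*\N^{-1}$.
We identify $S$ with $\{u=0\}$.
As $\N$ is globally generated, $V$ is proper over the affine variety $V_0=\spec H^0(V,\oo_V)$.
The fiber over the vertex $o'\in V_0$ lying above $o$ is, as a set, $S_1$. It is connected by (i).
For $\lambda\in k$, define the divisor
$$Y'_\lambda=\{fu+\lambda(gu^2+t^nh)=0\}\subset V.$$
Its equation is a section of $\pi^*\N^{-1}(B)$, and $\omega_V=\pi^*(\omega_S\otimes\N)$.
Hence $\omega_{Y'_\lambda}$ is the pull-back of $\omega_S(B)$.
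Below, {\it shrinking} means restricting to an affine neighborhood of $o'$ in $V_0$.

\begin{lem}\label{coh}
Let $Y'=Y'_\lambda$ for general $\lambda$. After shrinking,
$$H^i(Y',\oo_{Y'})=H^i(Y',\omega_{Y'})=0\qquad(i>0).$$
Every section of $\omega_{Y'}$ on a neighborhood of $S_1$ vanishes at $P$.
\end{lem}

\begin{proof}
For $\lambda=0$ we have
$$\pi_*\oo_{Y'_0}=\oo_S\oplus\bigoplus_{j>0}\N^j|_B,\qquad
\pi_*\omega_{Y'_0}=\omega_S(B)\oplus\bigoplus_{j>0}\omega_B\otimes\N^j.$$
These sheaves have no higher cohomology by (i), (iii) and (\ref{serre}).
The $Y'_\lambda$ form a flat family $\mathcal Y\to\Aff^1$, which is proper over $V_0\times\Aff^1$.
Let $\F$ be $\oo_{\mathcal Y}$ or the pull-back of $\omega_S(B)$, and let $i>0$.
The coordinate of $\Aff^1$ acts surjectively on the finite module $H^i(\mathcal Y,\F)$.
So its support does not contain $(o',0)$, nor $(o',\lambda)$ for general $\lambda$.
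The long exact sequence for the fiber over $\lambda$ gives the vanishing.
The last assertion follows from (A), because $Y'$ contains the scheme $S_n$.
\end{proof}

Fix such a $\lambda\neq0$ and absorb it into $g$ and $h$.
Let $\wt V=\spec_{\wt S}\bigoplus_{j\geq0}(\nu^*\N(F))^j$, with tautological section $\wt u$, and put
$$Y''=\{g\wt u^2+\wt f\wt u+t^n\wt h=0\}\subset\wt V.$$
The substitution $u=e\wt u$ defines a morphism $\mu:Y''\to Y'$, which is an isomorphism over $S\setminus\{P\}$.
Over the neighborhood $\{g\neq0\}$ of $P$, the schemes $Y'$ and $Y''$ are finite flat double covers of $S$ and $\wt S$.
So $\mu$ is proper.
The only point of $Y'$ over $P\in S$ is $P$ itself.

\begin{lem}\label{sing}
After shrinking, $Y'$ is normal, $Y''$ is pseudo-rational, and $\mu_*\omega_{Y''}=\m_P\omega_{Y'}$.
\end{lem}

\begin{proof}
Let $Q\in Y''$ be a closed point over $o'$, so that $t(Q)=0$ and $(e\wt u)(Q)=0$.
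Trivialize the line bundles near $Q$ and put $v=\wt f+g\wt u$.
The equation of $Y''$ becomes
$$\Phi=\wt uv+H,\qquad H=t^n\wt h.$$
Its derivative along the fiber of $\wt V\to\wt S$ is $v+g\wt u$.
We have $(\wt uv)(Q)=0$. If $\wt u(Q)\neq0$, then $Q$ lies over $P$, so $g(Q)\neq0$.
Hence $Y''$ is smooth at $Q$ unless $\wt u(Q)=v(Q)=0$.

In the remaining case, $Q$ lies on the smooth surface $\wt B=\{\wt u=v=0\}$.
Extend $\wt u,v$ to local coordinates $\wt u,v,x_1,x_2$ on $\wt V$.
The singular locus of $Y''$ is contained in
$$\Sigma=\{v+\partial H/\partial\wt u=\wt u+\partial H/\partial v=0\}.$$
Both derivatives of $H$ are divisible by $t^{n-1}$.
So $\Sigma$ is a smooth surface germ, and
$$\oo_{\Sigma,Q}/(t^{n-1})=\oo_{\wt B,Q}/(t^{n-1}),\qquad
\Phi|_\Sigma\in t^n\bigl(\wt h+t^{n-2}\oo_{\Sigma,Q}\bigr).$$
The first formula shows $t|_\Sigma\neq0$.
If $\Phi|_\Sigma$ were zero, we would get $\wt h\in t^{n-2}\oo_{\wt B,Q}$, contrary to (B).
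Thus the singular locus has dimension at most one at $Q$.

Since $H\in\m_Q^3$, successive changes of $\wt u$ and $v$ remove all terms of $H$ divisible by $\wt u$ or $v$, in any characteristic. Hence
$$\widehat\oo_{Y'',Q}\simeq k[[\wt u,v,x_1,x_2]]/(\wt uv+G(x_1,x_2)),$$
and $G\neq0$ by the bound on the singular locus.
The quotient by a general linear form in $x_1,x_2$ is a surface singularity of type $A_m$, which is $F$-rational.
$F$-rationality of an excellent local ring lifts from the quotient by a nonzerodivisor \cite[Theorem 4.2]{hh94}, and it implies pseudo-rationality \cite{smith}.
So $Y''$ is pseudo-rational at $Q$.

After shrinking, $Y''$ is normal. It has a projective resolution by \cite{cp}, so its pseudo-rational locus is open, and we may assume that this locus is all of $Y''$.
The threefold $Y'$ is CM and isomorphic to $Y''$ outside $P$, hence normal.

By adjunction, $\omega_{Y''}$ is the pull-back of $\omega_{\wt S}(\wt B)$.
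Let $\Omega$ generate $\omega_S(B)$ at $P$, so that it also generates $\omega_{Y'}$ at $P$.
By (\ref{adj}), $\Omega$ has a pole as a section of $\omega_{\wt S}(\wt B)$, while the elements of $\m_{S,P}\Omega$ have none.
The same holds on the finite flat cover $Y''$.
Moreover $u\Omega=\wt u\cdot e\Omega$ is regular on $Y''$, because $\nu^*\omega_S\subset\omega_{\wt S}$.
As $\m_{Y',P}=(\m_{S,P},u)$, we conclude $\mu_*\omega_{Y''}=\m_P\omega_{Y'}$.
\end{proof}

\noindent[{\it Proof of Example \ref{R2}}]

\noindent
The fiber of $Y'$ over $o'$ is connected, so we may assume that $Y'$ is integral.
Let
$$\chi:Y'\to Y=\spec H^0(Y',\oo_{Y'})$$
be the Stein factorization of $Y'\to V_0$. Then $Y$ is a normal affine variety.
If the generic fiber of $\chi$ had dimension $r>0$, Serre duality on it would give $H^r(Y',\omega_{Y'})\neq0$, contrary to Lemma \ref{coh}.
So $\chi$ is birational and $\dim Y=3$.
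By the same lemma $R\chi_*\oo_{Y'}=\oo_Y$. Duality then gives
$$\omega_Y^\bullet=R\chi_*\omega_{Y'}[3]=\chi_*\omega_{Y'}[3].$$
Hence $Y$ is CM and $\omega_Y=\chi_*\omega_{Y'}$.

Let $X\to Y''$ be a projective resolution, and let $\gamma:X\to Y'$ and $\varphi:X\to Y$ be the composites.
By Lemma \ref{sing}, there is an exact sequence
$$0\to\gamma_*\omega_X\to\omega_{Y'}\to k(P)\to0.$$
By Lemma \ref{coh}, the map $H^0(Y',\omega_{Y'})\to k(P)$ is zero. This has two consequences.
First, $\varphi_*\omega_X=\omega_Y$, so $Y$ is pseudo-rational.
Second,
$$k(P)\simeq H^1(Y',\gamma_*\omega_X)\subset H^1(X,\omega_X),$$
so $R^1\varphi_*\omega_X\neq0$.
As $Y$ is CM, duality shows that $R\varphi_*\oo_X\neq\oo_Y$.
We have $R^1\varphi_*\oo_X=0$ by Corollary \ref{bir}, and the fibers of $\varphi$ have dimension at most two.
Therefore $R^2\varphi_*\oo_X\neq0$. \qed

\begin{rem}
By the K\"unneth formula, $Y^m\times\Aff^l$ is pseudo-rational, and its resolution $X^m\times\Aff^l$ has nonzero direct images of $\oo$ in the degrees $2,4,\dots,2m$.
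In particular, the vanishing of $R^2$ fails in every dimension at least three.
These products say nothing about an individual odd degree $i\geq3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bkr} J. Baudin, T. Kawakami and L. R\"osler, {\it On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}, arXiv:2506.21381.

\bibitem{bh18} B. Bhatt, {\it On the direct summand conjecture and its derived variant}, Invent. Math. {\bf 212} (2018).

\bibitem{bh20} B. Bhatt, {\it Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{bst} M. Blickle, K. Schwede and K. Tucker, {\it $F$-singularities via alterations}, Amer. J. Math. {\bf 137} (2015).

\bibitem{bm} E. Bombieri and D. Mumford, {\it Enriques' classification of surfaces in char.~$p$, II}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.

\bibitem{cr11} A. Chatzistamatiou and K. R\"ulling, {\it Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory {\bf 5} (2011).

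\bibitem{cr15} A. Chatzistamatiou and K. R\"ulling, {\it Vanishing of the higher direct images of the structure sheaf}, Compos. Math. {\bf 151} (2015).

\bibitem{cp} V. Cossart and O. Piltant, {\it Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra {\bf 320} (2008), {\bf 321} (2009).

\bibitem{cut} S. D. Cutkosky, {\it Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. {\bf 131} (2009).

\bibitem{heit} R. Heitmann, {\it Completions of local rings with an isolated singularity}, J. Algebra {\bf 163} (1994).

\bibitem{hir} H. Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. {\bf 79} (1964).

\bibitem{hh92} M. Hochster and C. Huneke, {\it Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. {\bf 135} (1992).

\bibitem{hh94} M. Hochster and C. Huneke, {\it $F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. {\bf 346} (1994).

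\bibitem{iy} S. Ishii and K. Yoshida, {\it On vanishing of higher direct images of the structure sheaf}, arXiv:2410.15282.

\bibitem{kol} J. Koll\'ar, {\it Higher direct images of dualizing sheaves I, II}, Ann. of Math. {\bf 123}, {\bf 124} (1986).

\bibitem{kk} J. Koll\'ar and S. Kov\'acs, {\it Higher direct images of dualizing sheaves III}, arXiv:2508.16507.

\bibitem{kov} S. Kov\'acs, {\it Rational singularities}, arXiv:1703.02269.

\bibitem{lip} J. Lipman, {\it Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES {\bf 36} (1969).

\bibitem{lt} J. Lipman and B. Teissier, {\it Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. {\bf 28} (1981).

\bibitem{lodh} R. Lodh, {\it Birational invariance of $H^1(\oo)$}, Arch. Math. {\bf 122} (2024).

\bibitem{lor} D. Lorenzini, {\it Wild quotients of products of curves}, Eur. J. Math. {\bf 4} (2018).

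\bibitem{mur} T. Murayama, {\it Relative vanishing theorems for $\QQ$-schemes}, arXiv:2101.10397.

\bibitem{poon} B. Poonen, {\it Bertini theorems over finite fields}, Ann. of Math. {\bf 160} (2004).

\bibitem{ray} M. Raynaud, {\it Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES {\bf 38} (1970).

\bibitem{rg} M. Raynaud and L. Gruson, {\it Crit\`eres de platitude et de projectivit\'e}, Invent. Math. {\bf 13} (1971).

\bibitem{serre} J.-P. Serre, {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958.

\bibitem{singh} A. K. Singh, {\it Separable integral extensions and plus closure}, Manuscripta Math. {\bf 98} (1999).

\bibitem{smith} K. E. Smith, {\it $F$-rational rings have rational singularities}, Amer. J. Math. {\bf 119} (1997).

\end{thebibliography}

\end{document}
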